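\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\ep{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Aff}{Aff}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Li-Yorke sensitivity and distal points]{A minimal system without distal points is Li-Yorke sensitive up to an almost one-to-one extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a minimal system has a Li-Yorke sensitive almost one-to-one extension if and only if it has no distal point. In the extension, every point lies in arbitrarily small uncountable compact sets which are $\ep$-scrambled, uniformly proximal and uniformly recurrent. Shao and Ye stated a conclusion of this kind for non-PI systems, with no extension. We show that the extension cannot be avoided. In fact Li-Yorke sensitivity is $\boldsymbol\Pi^1_2$-complete among the almost one-to-one extensions of a single minimal subshift with a weakly mixing factor.
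\end{abstract}

\maketitle

\section{Introduction}

\subsection{Topological dynamics}\
\medskip

By a {\em system} $(X,T)$ we mean a homeomorphism $T$ of a compact metric space $(X,\rho)$. The letter $T$ serves for all systems, including products and the space $2^X$ of non-empty closed subsets of $X$. {\em Opene} stands for open and non-empty. A property holds for {\em generic} $x$ if it holds on a residual set.

A set $K\subseteq X$ is {\em uniformly proximal}, respectively {\em uniformly recurrent}, if
$$\liminf_{n\to+\infty}\diam T^nK=0,\quad\text{respectively}\quad \liminf_{n\to+\infty}\ \sup_{a\in K}\rho(T^na,a)=0.$$
It is {\em proximal}, respectively {\em recurrent}, if its finite subsets have the uniform property. The same words apply to pairs. We write $P[x]$ for the set of points proximal to $x$. A point $x$ of a minimal system is {\em distal} if $P[x]=\{x\}$.

{\em All extensions in this paper are extensions of minimal systems.} An extension $\pi:X\to Y$ is {\em proximal} if its fibers are proximal sets. It is {\em almost one-to-one} if some fiber is a single point. In that case the one-point fibers fill a dense $G_\delta$ subset of $X$, which $\pi$ maps homeomorphically onto a dense $G_\delta$ subset of $Y$.

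\subsection{Li-Yorke sensitivity}\
\medskip

A proximal pair $(x,y)$ with $\limsup_{n\to+\infty}\rho(T^nx,T^ny)>\ep$ is an {\em $\ep$-Li-Yorke pair}. A set is {\em $\ep$-scrambled} if any two distinct points of it form such a pair. Akin and Kolyada \cite{AK} call a system {\em Li-Yorke sensitive} (LYS) if, for some $\ep>0$, every neighbourhood of every point $x$ contains a point forming an $\ep$-Li-Yorke pair with $x$.

They proved that nontrivial weakly mixing systems are LYS, and asked whether a minimal system is LYS exactly when it has a nontrivial weakly mixing factor. \v Ciklov\'a-Ml\'ichov\'a showed that such a factor is not necessary \cite{C06}, and that LYS need not pass to extensions \cite{C09}. Uncountable scrambled sets were found in \cite{AGHSY} for non-PI minimal systems and for proximal extensions which are not almost one-to-one. See \cite{CS,Dai} for later generalizations. Shao and Ye \cite{SY} stated that in a non-PI minimal system every neighbourhood of every point $x$ contains an uncountable $\ep$-scrambled, proximal and recurrent set through $x$.

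That statement has to be amended, because blowing up one orbit can destroy LYS (Example \ref{ex-bad}). Our main result is that its conclusion holds, in a stronger form, after an almost one-to-one extension, and under the weakest possible hypothesis.

\medskip
\noindent{\bf Main Theorem.}
{\em For a minimal system $(X,T)$ the following are equivalent:
\begin{enumerate}
\item $X$ has no distal point;
\item $X$ has a Li-Yorke sensitive almost one-to-one extension;
\item there are an almost one-to-one extension $\widetilde X$ of $X$ and $\ep>0$ such that every neighbourhood of every $x\in\widetilde X$ contains a Cantor set $C$ for which $C\cup\{x\}$ is $\ep$-scrambled, uniformly proximal and uniformly recurrent.
\end{enumerate}
Moreover, $\widetilde X$ can be chosen with the same topological entropy as $X$.}
\medskip

By the theorem of Veech and Ellis \cite{V70,E73}, a minimal system has a distal point if and only if it has an almost one-to-one extension which is a tower of isometric and almost one-to-one extensions. So we obtain a dichotomy: {\em up to an almost one-to-one extension, a minimal system is either such a tower or Li-Yorke sensitive, and not both.} Condition (1) holds for all non-PI systems, and also for many PI systems (see \cite{GW} or Example \ref{ex-triple}).

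Two further theorems describe what happens on $X$ itself. Neither is used in the proof of the Main Theorem.

\begin{thm}\label{thm-generic}
Let $X$ be a minimal system without distal points. There is $\ep>0$ such that every neighbourhood of a generic $x\in X$ contains a Cantor set $C$ for which $C\cup\{x\}$ is $\ep$-scrambled and uniformly proximal, and $(x,y)$ is recurrent for all $y\in C$. If $X$ is not PI, then $C\cup\{x\}$ can be taken uniformly recurrent.
\end{thm}

The non-PI case is close to the results of \cite{AGHSY,SY}. In the PI case there may be no proximal and recurrent set with three points (Example \ref{ex-triple}).

\begin{thm}\label{thm-complete}
There is a minimal subshift $X$ with a nontrivial weakly mixing factor and the following property. For each $\boldsymbol\Pi^1_2$ set $Q\subseteq\{0,1\}^\N$ there are subshifts $X_q\subseteq X\times\{0,1\}^\Z$, depending continuously on $q\in\{0,1\}^\N$, such that $X_q$ is an almost one-to-one extension of $X$, and $X_q$ is LYS if and only if $q\in Q$.

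Hence the LYS minimal subshifts over a suitable finite alphabet form a $\boldsymbol\Pi^1_2$-complete set.
\end{thm}

Thus no analytic, coanalytic or even $\boldsymbol\Sigma^1_2$ condition characterizes LYS for minimal systems, in contrast with the simple criterion of the Main Theorem.

\subsection{On the structure of minimal systems}\
\medskip

For an extension $\pi:X\to Y$, let $R^m_\pi$ be the set of $m$-tuples lying in one fiber. One calls $\pi$ {\em RIC} if it is open and minimal points are dense in each $R^m_\pi$. A minimal system is {\em PI} if some proximal extension of it is built from the trivial system by isometric extensions, proximal extensions and inverse limits. Factors of PI systems are PI \cite[Corollary 7.4]{EGS}.

We need the canonical tower of \cite{EGS,Mc,V77}. For the form below see \cite[Section 1]{GG}, and for the description of $Y_{\nu+1}$ see \cite[Section 2]{CS}.

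\begin{thm}[Structure theorem]\label{structure}
For a minimal system $X$ there are a countable ordinal $\eta$ and RIC extensions $\pi_\nu:X_\nu\to Y_\nu$, $\nu\le\eta$, with $X_0=X$ and $Y_0$ trivial, such that:
\begin{enumerate}
\item For $\nu<\eta$, $\pi_\nu$ factors as $X_\nu\to Z_\nu\to Y_\nu$ with the second map isometric. The system $Y_{\nu+1}$ is a minimal subsystem of $2^{X_\nu}$, each member of which lies in a fiber of $X_\nu\to Z_\nu$. The induced map $\sigma_\nu:Y_{\nu+1}\to Z_\nu$ is proximal, and $X_{\nu+1}=\{(x,A)\in X_\nu\times Y_{\nu+1}:x\in A\}$.
\item At limit ordinals one takes inverse limits.
\item Each $R^m_{\pi_\eta}$ is transitive, and $\pi_\eta$ is an isomorphism exactly when $X$ is PI.
\end{enumerate}
\end{thm}

Since $R^m_{\pi_\eta}$ is transitive with dense minimal points, the $\omega$-limit set of its generic point is all of $R^m_{\pi_\eta}$.

\section{Proof of Main Theorem}

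We first show that a generic point forms proximal and recurrent pairs with nearby points of one fixed meagre set. Next we replace the points of that set by intervals, in a way which preserves recurrence. A second extension then stretches every piece of every interval to a definite size.

The following standard facts will be used freely (see \cite{Au,Ke}).

\begin{itemize}
\item[(F1)] For an extension $\pi:X\to Y$, preimages of meagre sets are meagre and images of distal points are distal. The continuity points of $y\mapsto\pi^{-1}(y)\in2^X$ form an invariant dense $G_\delta$ set.
\item[(F2)] In a minimal system, a uniformly proximal set is carried into any opene set by arbitrarily large powers of $T$. Hence its preimage under an almost one-to-one extension is uniformly proximal.
\item[(F3)] (Kuratowski--Ulam) If $\psi$ is a continuous open surjection of Polish spaces, then a residual set is residual in the generic fiber of $\psi$. Indeed, $\psi(V)\setminus\psi(V\cap O)$ is nowhere dense when $V$ is open and $O$ is open and dense.
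\item[(F4)] (Jankov--von Neumann) A Borel relation between Polish spaces with residual domain contains the graph of a continuous map defined on a dense $G_\delta$ set.
\item[(F5)] The semigroup $\beta\N\setminus\N$ acts on every system, and a point is recurrent if and only if some idempotent fixes it. Fix a minimal left ideal $M$, and let $J$ be its set of idempotents. Then $qv=q$ for $q\in M$ and $v\in J$, and $M$ is the union of the groups $vM$, $v\in J$. A point is minimal if and only if some $v\in J$ fixes it. In particular each set $Jx$ is proximal.
\end{itemize}

An {\em $\ep$-companion} of $x$ is a Cantor set $C$ such that $C\cup\{x\}$ is uniformly proximal and any distinct $a,b\in C\cup\{x\}$ satisfy $\rho(T^na,T^nb)>\ep$ for infinitely many $n>0$. Then $C\cup\{x\}$ is $\ep/2$-scrambled. Call $K\in2^X$ {\em $r$-unstable} if every opene subset $V$ of $K$ has $\diam T^nV>r$ for infinitely many $n>0$. The next lemma is the usual category argument, as in \cite{AGHSY}.

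\begin{lem}\label{lem-myc}
Let $K$ be $2\ep$-unstable and $x\in X$. Suppose that the finite sets $F$ with $F\cup\{x\}$ proximal are dense in $2^K$. Then a generic $C\in2^K$ is an $\ep$-companion of $x$.

If the finite sets $F$ with $F\cup\{x\}$ recurrent are dense in $2^K$, then $C\cup\{x\}$ is uniformly recurrent for generic $C$. If the points $y$ with $(x,y)$ recurrent are dense in $K$, then a generic $C$ consists of such points.
\end{lem}

\begin{proof}
Let $R_N$ be the open set of pairs $(a,b)$ with $\rho(T^na,T^nb)>\ep$ for some $n\ge N$, and let $R=\bigcap_NR_N$. By the triangle inequality, $\{b\in K:(a,b)\in R_N\}$ is dense in $K$ for every $a\in X$. So $R$ is residual in $K^2$ and in $\{x\}\times K$. As $K$ is perfect, the Kuratowski--Mycielski theorem \cite[19.1]{Ke} shows that a generic $C$ is a Cantor set and that distinct points of $C\cup\{x\}$ are $R$-related. Each of the other properties defines a $G_\delta$ subset of $2^K$, which is dense by hypothesis.
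\end{proof}

\subsection{Partners in a meagre set}\
\medskip

Given extensions $\tau:D\to Z$ and $\sigma:Y\to Z$, let $Z_0$ be the set of points where both fiber maps are continuous, and put
$$\Lambda(\tau,\sigma)=\{(d,y)\in D\times Y:\tau(d)=\sigma(y)\in Z_0\}.$$
This is an invariant Polish space. Its projections onto $\tau^{-1}Z_0$ and $\sigma^{-1}Z_0$ are open, and so are the maps of these two sets onto $Z_0$. We call a point of $\Lambda(\tau,\sigma)$ {\em transitive} if its $\omega$-limit set contains $\Lambda(\tau,\sigma)$. Such points form a $G_\delta$ set.

The next proof adapts van der Woude's argument that open proximal extensions are weakly mixing (see \cite{Wo,G05}).

\begin{lem}\label{lem-vdw}
If $\sigma$ is proximal, then a generic point of $\Lambda=\Lambda(\tau,\sigma)$ is transitive.
\end{lem}

\begin{proof}
Let $W_1,W_2\subseteq\Lambda$ be opene. It suffices to show that $T^nW_1$ meets $W_2$ for arbitrarily large $n$. By continuity of the fibers of $\sigma$ at points of $Z_0$, there are opene $O\subseteq D$ and $V\subseteq Y$ with $(O\times V)\cap\Lambda\subseteq W_1$ and $\tau(O)\subseteq\sigma(V)$.

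Fix $(d,y)\in W_2$, lying over $z$. Cover $\tau^{-1}(z)$ by finitely many sets $T^jO$ which meet it, and for each of these $j$ pick $y_j\in T^jV\cap\sigma^{-1}(z)$. By (F2) there are $n_k\to+\infty$ with $T^{n_k}y_j\to y$ for all $j$. Then $T^{n_k}z\to z\in Z_0$, so there are $d_k\in\tau^{-1}(z)$ with $T^{n_k}d_k\to d$. Along a subsequence, all $d_k$ lie in the same $T^jO$. Then $(d_k,y_j)\in T^jW_1$ and $T^{n_k}(d_k,y_j)\to(d,y)$.
\end{proof}

\begin{lem}\label{lem-red}
Let $X$ be minimal without distal points. There are an almost one-to-one extension $\theta:X'\to X$, an extension $\pi:X'\to Z$, and a minimal system $Y\subseteq2^{X'}$ whose members lie in fibers of $\pi$, such that the following hold for the induced map $\sigma:Y\to Z$.
\begin{enumerate}
\item A generic point of $\Lambda(\pi,\sigma)$ is transitive.
\item If $(x,A)$ is transitive, then $x\notin A$, and $(x,y)$ is proximal and recurrent for some $y\in A$.
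\item If $X$ is PI, then $\sigma$ is proximal and one can take $y\in Jx$ in (2).
\end{enumerate}
\end{lem}

\begin{proof}
In Theorem \ref{structure}, let $\lambda$ be the least $\nu$ for which $\sigma_\nu$ is not almost one-to-one, with $\lambda=\eta$ if there is none. Put $X'=X_\lambda$. By (F1), for generic $x\in X'$ and all $\nu<\lambda$, the image of $x$ in $Z_\nu$ has a single $\sigma_\nu$-preimage. Induction on $\nu$ shows that such an $x$ is alone in its fiber over $X$, and that its image in $Y_\lambda$ is distal. In particular $\theta:X'\to X$ is almost one-to-one.

If $\lambda<\eta$, take $Z=Z_\lambda$ and $Y=Y_{\lambda+1}$. Then (1) follows from Lemma \ref{lem-vdw}. If $\lambda=\eta$, take $\pi=\pi_\eta$ and let $Y$ consist of the singletons. Then $\Lambda(\pi,\sigma)$ is a copy of $R^2_\pi$, and (1) holds again. In this case $\pi$ is not almost one-to-one, since otherwise $X'$, and hence $X$, would have a distal point. In particular $\lambda=\eta$ implies that $X$ is not PI.

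So in both cases $\sigma$ is not almost one-to-one. Let $(x,A)$ be transitive. If $x\in A$, then $x'\in A'$ for all $(x',A')\in\Lambda(\pi,\sigma)$. This gives $\sigma^{-1}(z)=\{\pi^{-1}(z)\}$ for $z\in Z_0$, a contradiction.

If $\lambda=\eta$, then $A=\{y\}$, and $(x,y)$ is proximal and recurrent by transitivity. Let $\lambda<\eta$. Choose an idempotent $p$ fixing $(x,A)$, and $w\in J$ fixing the point $A\in Y$. Let $v\in J$ be such that $pw$ lies in the group $vM$. Since $v\in pwM$ we have $pv=v$, and since $vpw=pw$ we have $vA=A$. By minimality the members of $Y$ cover $X'$, so $x\in A_0$ for some $A_0\in Y$, and then $\sigma(A_0)=\sigma(A)$. The pair $v(A_0,A)$ is minimal and lies in a fiber of the proximal map $\sigma$, so $vA_0=A$. Hence $y=vx\in A$. Finally $vx=vy$ and $p(x,y)=(x,y)$.
\end{proof}

\begin{prop}\label{prop-partner}
Let $X$ be minimal without distal points. There are an invariant dense $G_\delta$ set $G\subseteq X$, a point $x_*\notin G$, and continuous maps
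$$f_j:G\to X\setminus(G\cup\Orb(x_*)),\qquad j\in\N,$$
such that, for each $x\in G$, all pairs $(x,f_j(x))$ are proximal and recurrent, and $\inf_j\rho(x,f_j(x))=0$.
\end{prop}

\begin{proof}
We keep the notation of Lemma \ref{lem-red}. By (F3) there is a dense $G_\delta$ set $Y'\subseteq\sigma^{-1}Z_0$ such that, for each $A\in Y'$, the point $(x,A)$ is transitive for generic $x\in\pi^{-1}(\sigma A)$. By (F3) again, $\sigma(Y')$ is residual. So (F4) gives a continuous section $s:Z'\to Y'$ of $\sigma$ on a dense $G_\delta$ set $Z'\subseteq Z$. The set
$$G'=\{x\in\pi^{-1}Z':(x,s(\pi x))\text{ is transitive}\}$$
is $G_\delta$ and is dense in each fiber over $Z'$. Hence it is residual in $X'$. Each $x\in G'$ forms a proximal and recurrent pair with some $y\in s(\pi x)$. As $y\in s(\pi y)$, Lemma \ref{lem-red}(2) shows that $y\notin G'$.

Choose an invariant dense $G_\delta$ set $G_1\subseteq X$ with $\theta^{-1}G_1\subseteq G'$. Then each point of $G_1$ forms a proximal and recurrent pair with a point outside $G_1$. By (F4) such a point is given by a continuous map $f:G_2\to X\setminus G_1$, where $G_2\subseteq G_1$ is a dense $G_\delta$ set, which we may take invariant. Put $f_j=T^jfT^{-j}$.

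For $\delta>0$, the set of $x\in G_2$ with $\inf_j\rho(x,f_j(x))<\delta$ is open in $G_2$. It is dense by (F2), applied to any pair $\{a,f(a)\}$. Thus the infimum vanishes for generic $x$. Pick $x_*\in G_1$. As $X$ is infinite, $\Orb(x_*)$ is meagre. Let $G\subseteq G_2\setminus\Orb(x_*)$ be an invariant dense $G_\delta$ set on which the infimum vanishes.
\end{proof}

\subsection{Two almost one-to-one extensions}\
\medskip

Extensions whose fibers are points and intervals go back to Floyd \cite{Fl}; see also \cite{HJ,DPS}. Ours comes from a limit of coboundaries, in the manner of Anosov--Katok and of Glasner and Weiss \cite{GW}. The main point is property (2) below, which holds for {\em every} one-point fiber.

Let $\Aff$ be the group of increasing affine bijections of $\R$. For an affine map $h$ put $\|h\|=\max_{[0,1]}|h|$.

\begin{prop}\label{prop-blow}
Let $X$, $G$, $f_j$ be as in Proposition \ref{prop-partner}. Then $X$ has an almost one-to-one extension
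$$\widehat X=\{(x,t):x\in X,\ t\in I(x)\},\qquad T^n(x,t)=(T^nx,c_n(x)t),$$
where each $I(x)\subseteq[0,1]$ is a point or a closed interval and each $c_n:X\to\Aff$ is continuous, such that:
\begin{enumerate}
\item every fiber is uniformly recurrent;
\item if $I(x)$ is a point, then $x\in G$, and for each $j$ the union of the fibers over $x$ and $f_j(x)$ is uniformly recurrent.
\end{enumerate}
\end{prop}

\begin{proof}
Write $X\setminus G$ as an increasing union of closed sets $B_k$. Let
$$\mathcal K_k=\{t\mapsto at+b:\ a\ge1/k,\ b\ge0,\ a+b\le1\}\subseteq\Aff.$$
This set is compact and convex, and its members map $[0,1]$ into itself. It contains $\id$ and the maps $e_{k,i}(t)=(t+i)/k$, $0\le i<k$.

For a continuous $H:X\to\Aff$ put $H^{[n]}(x)=H(T^nx)H(x)^{-1}$. Call an integer $n\ge k$ a {\em $(k,H)$-return} of a pair $(x,y)$ if
$$\rho(T^nx,x)<1/k,\qquad\rho(T^ny,y)<1/k,\qquad\|H^{[n]}(y)-\id\|<1/k.$$
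This is an open condition on $(x,y)$, and every recurrent pair has a $(k,H)$-return.

\medskip
\noindent{\em Step 1: the induction.} Start with $H_0=\id$ and $N_0=1$. We construct continuous maps $\Gamma_k:X\to\mathcal K_k$, open sets $V_k$ and integers $N_k>N_{k-1}$ such that, with $H_k(x)=H_{k-1}(x)\Gamma_k(x)$:
\begin{itemize}
\item[(a)] $\Gamma_k=\id$ outside $V_k$, and $V_k\cap B_k=\emptyset$;
\item[(b)] for all $x\in X$ and $0\le i<k$ there is $x'$ with $\rho(x,x')<1/k$, $\|H_{k-1}(x)-H_{k-1}(x')\|<1/k$ and $\Gamma_k(x')=e_{k,i}$;
\item[(c)] $\|H_k^{[n]}(x)-H_{k-1}^{[n]}(x)\|<2^{-k}$ for all $x\in X$ and $|n|\le N_{k-1}$;
\item[(d)] each pair $(x,x)$ with $x\in X$, and each pair $(x,f_j(x))$ with $x\in V_k\cap G$ and $j\le k$, has a $(k,H_k)$-return $n\le N_k$.
\end{itemize}

Choose disjoint finite sets $F_0,\dots,F_{k-1}\subseteq G$, each so dense that the two inequalities in (b) can always be met with $x'\in F_i$. We may assume that the points of $F=\bigcup_iF_i$ lie on distinct orbits. We have
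$$H_k^{[n]}(x)=H_{k-1}(T^nx)\,\Gamma_k^{[n]}(x)\,H_{k-1}(x)^{-1}.$$
So by compactness there is $L$ such that (c) holds for every $\Gamma_k:X\to\mathcal K_k$ with $\|\Gamma_k(Tx)-\Gamma_k(x)\|\le1/L$ for all $x$.

Put $F^*=\bigcup_{|l|<L}T^lF\subseteq G$. For $a\in F^*$ and $j\le k$ choose a $(k,H_{k-1})$-return $n(a,j)$ of $(a,f_j(a))$. The set $B_k$ and the orbits of the points $f_j(a)$ miss $G$, so they miss $F^*$. Let $V_k$ be the open $r$-neighbourhood of $F^*$. By continuity of the $f_j$, we can take $r$ so small that $V_k\cap B_k=\emptyset$ and that the following holds whenever $x\in G$, $a\in F^*$, $\rho(x,a)<r$ and $j\le k$:
\begin{quote}
$n=n(a,j)$ is a $(k,H_{k-1})$-return of $(x,f_j(x))$, and neither $f_j(x)$ nor $T^nf_j(x)$ lies in $V_k$.
\end{quote}
Once (a) holds, this $n$ is also a $(k,H_k)$-return.

The open set $V'=\bigcap_{0\le l<L}T^lV_k$ contains $T^lF$ for $0\le l<L$. Take a continuous $\Gamma:X\to\mathcal K_k$ which equals $e_{k,i}$ on $\bigcup_{0\le l<L}T^lF_i$ and $\id$ outside $V'$, and put
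$$\Gamma_k(x)=\frac1L\sum_{l=0}^{L-1}\Gamma(T^lx).$$
Then $\Gamma_k=\id$ outside $V_k$, $\Gamma_k=e_{k,i}$ on $F_i$, and $\|\Gamma_k(Tx)-\Gamma_k(x)\|\le1/L$. This gives (a)--(c). The diagonal is compact and there are finitely many $n(a,j)$, so (d) holds for large $N_k$.

\medskip
\noindent{\em Step 2: the limit.} The intervals $H_k(x)[0,1]$ decrease. Let $I(x)$ be their intersection. Then $\widehat X$ is compact, and $H_k(x)$ tends to a possibly constant affine map $H(x)$ with $H(x)[0,1]=I(x)$. By (c), $H_k^{[n]}$ converges uniformly to some $c_n$ for each $n\in\Z$, and
\begin{equation}\label{eq-tail}
\|c_n(x)-H_k^{[n]}(x)\|\le2^{-k}\qquad(|n|\le N_k).
\end{equation}
In the limit we get $c_0=\id$, $c_{m+n}(x)=c_m(T^nx)c_n(x)$ and $c_n(x)H(x)=H(T^nx)$. Hence $c_n(x)\in\Aff$, and the formula in the statement defines a homeomorphism of $\widehat X$.

Let $(x,t)\in\widehat X$ and $k\ge1$. Write $t=H_{k-1}(x)s$ with $s\in e_{k,i}[0,1]$, and take $x'$ from (b). The interval $H_k(x')[0,1]$ has length at most $1/k$ and contains $H_{k-1}(x')s$. So it lies in $(t-2/k,t+2/k)$, and therefore so does $I(x'')$ for all $x''$ near $x'$. It follows first that the open sets $\{x:\diam I(x)<\delta\}$ are dense, so that a generic fiber is a point. It follows next that the one-point fibers are dense in $\widehat X$. Every subsystem of $\widehat X$ maps onto $X$ and so contains these fibers. Thus $\widehat X$ is minimal.

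\medskip
\noindent{\em Step 3: recurrence.} Property (1) follows from (d) and \eqref{eq-tail}. If $x$ lies in only finitely many $V_k$, then $H(x)=H_k(x)$ for large $k$, and $I(x)$ is not a point. By (a), this applies to every $x\notin G$.

So if $I(x)$ is a point, then $x\in G\cap V_k$ for infinitely many $k$. Given $j$, (d) and \eqref{eq-tail} provide $n_i\to+\infty$ such that $T^{n_i}x\to x$ and $T^{n_i}\to\id$ uniformly on the fiber over $f_j(x)$. The convergence also holds on the fiber over $x$, because that fiber is a point. This proves (2).
\end{proof}

The second extension uses the classical device of closing up a graph. Let $X$ be an infinite minimal system, and let $D\subseteq X$ be a closed set meeting each orbit at most once; such a set is nowhere dense. Let $g:X\setminus D\to[-1,1]$ be continuous. Denote by $\Phi(x)$ the set of $s$ for which $(x,s)$ is in the closure of the graph of $g$. Put
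$$X_g=\{(x,\xi)\in X\times[-1,1]^\Z:\ \xi(n)\in\Phi(T^nx)\text{ for all }n\},$$
with the product of $T$ and the shift as its transformation.

\begin{lem}\label{lem-graph}
$X_g$ is a minimal system, and $X_g\to X$ is one-to-one over the complement of $\Orb(D)$. If $x\in D$, then $(x_i,\xi_i)\to(x,\xi)$ in $X_g$ if and only if $x_i\to x$ and $\xi_i(0)\to\xi(0)$.
\end{lem}

\begin{proof}
The set $X_g$ is closed and invariant. On the open set where $T^nx\notin D$ we have $\xi(n)=g(T^nx)$. This gives all the assertions except minimality. If $x\in D$ and $s\in\Phi(x)$, then, as $\Orb(D)$ is meagre, there are $x_i\notin\Orb(D)$ with $x_i\to x$ and $g(x_i)\to s$. So the one-point fibers are dense in $X_g$, and $X_g$ is minimal.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Clearly (3) implies (2). If $X$ has a distal point, then its generic point is distal \cite{E73}. In any almost one-to-one extension, some distal point therefore has a one-point fiber, and the point of that fiber is distal. So (2) implies (1).

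Assume (1), and take $G$, $x_*$, $f_j$ and $\widehat X$ from Propositions \ref{prop-partner} and \ref{prop-blow}. Let $D=\{x_*\}\times I(x_*)$. This is an arc, since $x_*\notin G$. Choose $0<n_1<n_2<\cdots$ with $T^{n_i}\to\id$ uniformly on $D$. The points $T^{n_i}x_*$ are distinct and tend to $x_*$. Surround them by open sets $O_i$ with $\diam O_i\to0$, whose closures are pairwise disjoint and miss $x_*$. Let $\chi_i:X\to[0,1]$ be continuous, zero outside $O_i$, and equal to $1$ on an open set $O_i'\ni T^{n_i}x_*$.

By minimality there is $L_i$ such that each $x\in X$ has $T^nx\in O_i'$ for some $n\in[i,L_i]$. Let $m_i>0$ be a lower bound for the slopes of $c_n(x)$, where $x\in X$ and $n\in[i,L_i]$. Let $s_2,s_4,\dots$ be dense in $[-1,1]$. Define a continuous function on $\widehat X\setminus D$ by
$$g(x,t)=\begin{cases}\chi_i(x)\sin(it/m_i),&x\in O_i,\ i\text{ odd},\\ \chi_i(x)s_i,&x\in O_i,\ i\text{ even},\\ 0,&\text{otherwise}.\end{cases}$$
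Put $\widetilde X=(\widehat X)_g$, with a metric which dominates $|\xi(0)-\xi'(0)|$. The natural map $\phi:\widetilde X\to X$ is almost one-to-one.

Call an arc of $\widetilde X$ {\em vertical} if it projects homeomorphically onto a set $\{x\}\times I'\subseteq\widehat X$. For such an arc and an odd $i$, choose $n\in[i,L_i]$ with $T^nx\in O_i'$. The interval $c_n(x)I'$ has length at least $m_i|I'|$. So for large $i$ the coordinate $\xi(n)$ takes both values $\pm1$ on the arc. Since every opene subset of a vertical arc contains a vertical arc, {\em every vertical arc is $1$-unstable}. By Lemma \ref{lem-myc}, (3) follows with $\ep=1/4$ from the next claim.

\medskip
\noindent{\em Claim. Every neighbourhood $U$ of every $p\in\widetilde X$ contains a vertical arc $K$ such that $K\cup\{p\}$ is uniformly proximal and uniformly recurrent.}
\medskip

Put $x=\phi(p)$. The fibers of $\phi$ are uniformly proximal by (F2). Also, a compact uniformly recurrent subset of $\widehat X\setminus\Orb(D)$ lifts homeomorphically to $\widetilde X$. Its lift is uniformly recurrent, by compactness and because the fibers over it are points.

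{\em Case 1: $x\in\Orb(x_*)$.} We may assume $x=x_*$. Let $s$ be the coordinate $\xi(0)$ of $p$, and let $i$ tend to infinity through even integers with $s_i\to s$. On $T^{n_i}D$ we have $g=s_i$. Hence $s\in\Phi(d)$ for all $d\in D$. By Lemma \ref{lem-graph}, the points over $D$ with $\xi(0)=s$ form a vertical arc on which $T^{n_i}\to\id$ uniformly. Take for $K$ a short subarc containing $p$.

{\em Case 2: $x\notin\Orb(x_*)$ and $I(x)$ is not a point.} Then $\phi^{-1}(x)$ is a vertical arc, and it is uniformly recurrent by Proposition \ref{prop-blow}(1). Again take a short subarc containing $p$.

{\em Case 3: $I(x)$ is a point.} Then $x\in G$ and $\phi^{-1}(x)=\{p\}$. Since $\inf_j\rho(x,f_j(x))=0$, some fiber $K=\phi^{-1}(f_j(x))$ lies in $U$. It is a vertical arc, because $f_j(x)\notin G\cup\Orb(x_*)$. The set $K\cup\{p\}=\phi^{-1}\{x,f_j(x)\}$ is uniformly proximal by (F2), and uniformly recurrent by Proposition \ref{prop-blow}(2). The claim is proved.

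\medskip
It remains to compare entropies. Each $T^n$ maps a fiber of $\widehat X\to X$ affinely into an interval of length $1$. The points of a fiber of $\widetilde X\to\widehat X$ differ in only one coordinate of $\xi$. So the maps $T^n$ are equicontinuous on each fiber of either extension, and Bowen's inequality \cite[Theorem 17]{Bo} gives $h(\widetilde X)=h(\widehat X)=h(X)$.
\end{proof}

\section{On the role of the extension}

\subsection{Two examples}\
\medskip

\begin{exam}\label{ex-bad}
{\em A minimal system with a nontrivial weakly mixing factor which is not LYS.}

Let $Z$ be the dyadic odometer and $W$ a nontrivial minimal weakly mixing subshift, so that $X=Z\times W$ is minimal. Let $W_i$ be clopen neighbourhoods shrinking to a point $w_0\in W$. Apply Lemma \ref{lem-graph} with $D=\{(0,w_0)\}$ and with $g$ the indicator function of $\bigcup_i(2^iZ\setminus2^{i+1}Z)\times W_i$. Let $p\in X_g$ be the point over $(0,w_0)$ with $\xi(0)=1$. It is the only point of $X_g$ over $0\in Z$ with $\xi(0)=1$. So $p$ is isolated in its fiber over $Z$, and this fiber contains $P[p]$. Thus $X_g$ is not LYS.
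\end{exam}

\begin{rem}
The system $X_g$ is not PI, as it has the factor $W$. So it is a counterexample to the main theorem of \cite{SY}. The proof there applies a statement about $\overline{u\pi_\eta^{-1}(y)}$ (Theorem 2.1 of the arXiv version) to an arbitrary minimal idempotent $u$ fixing $y$, and deduces that this set is perfect. In the tower of $X_g$, however, the fibers of $\pi_\eta$ embed in fibers of $X_g\to Z$. A lift of $p$ is therefore isolated in its fiber, and the statement fails when $u$ fixes that lift.
\end{rem}

\begin{exam}\label{ex-triple}
{\em A minimal system without distal points in which no three-point set is both proximal and recurrent.}

Let $W_0=\{0,1,2\}$. Given a set $W_k$ of words of length $\ell_k$, choose a word $b_k$ over the alphabet $W_k$ which contains two disjoint occurrences of every two-letter word. Let $W_{k+1}$ consist of the words over $W_k$ which differ from $b_k$ in at most one letter, read as words over $W_0$. Let $Z=\varprojlim\Z/\ell_k\Z$. The {\em $k$-blocks} of $z\in Z$ are the intervals $[n,n+\ell_k)$ with $z+n\equiv0\pmod{\ell_k}$. Let $X$ be the set of $(z,\omega)\in Z\times W_0^\Z$ such that, for all $k$, $\omega$ reads a word of $W_k$ on each $k$-block of $z$. The map $T$ adds $1$ to $z$ and shifts $\omega$.

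Each word of $W_{k+1}$ contains every two-letter word over $W_k$, so $X$ is minimal. Two points over the same $z$ differ on at most two $k$-blocks of each $(k+1)$-block. Hence two points are proximal exactly when they lie over the same $z$. Each letter of $W_k$ occurs at each position in some word of $W_{k+1}$, so $\omega(0)$ takes all three values over each $z$. Thus no point is distal.

Three words of $W_{k+1}$ can be pairwise different at a position only if two of them differ from $b_k$ there. This happens at one position at most. By induction, for $l\ge k$, three points over $z$ are pairwise different on at most one $k$-block of each $l$-block.

Now suppose three distinct points over $z$ form a recurrent set. At most one integer begins a block of every level, so any finite set of sufficiently large integers lies in one block. The three points are pairwise different on some finite window, which recurs arbitrarily far to the right. Hence they are pairwise different on some $k$-block. By recurrence this happens on infinitely many $k$-blocks to the right. Two of these lie in one $l$-block, a contradiction.
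\end{exam}

This example also shows that in the Main Theorem one cannot require $x\in C$. Indeed, if $x\in C$ were alone in its fiber, the image of $C$ in $X$ would be infinite, proximal and recurrent.

\subsection{Generic points}\
\medskip

\begin{proof}[Proof of Theorem \ref{thm-generic}]
If $X$ is PI, call a companion $C$ of $x$ {\em good} when $(x,y)$ is recurrent for all $y\in C$. If $X$ is not PI, call it good when $C\cup\{x\}$ is uniformly recurrent. For fixed $\ep$, the pairs $(x,C)$ with $C$ a good $\ep$-companion of $x$ form an invariant Borel subset of $X\times2^X$. So for opene $V$ the set $E_V$ of points $x\in V$ with a good $\ep$-companion inside $V$ is analytic.

It suffices to find $\ep$ for which $E_X$ is non-meagre. Indeed, $E_X\subseteq\bigcup_nT^{-n}E_V$ by (F2), so then every $E_V$ is non-meagre. For $\delta>0$, the union of the $E_V$ over basic open sets of diameter less than $\delta$ has the Baire property and is non-meagre in every opene set. It is therefore residual, as required.

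\medskip
\noindent{\em The non-PI case.} Let $\theta:X_\eta\to X$ be the natural map and $\pi=\pi_\eta$. As in \cite{SY}, the number $d=\max\{\rho(\theta a,\theta b):(a,b)\in R^2_\pi\}$ is positive, since $X$ is not a factor of $Y_\eta$. The first projection $R^{m+1}_\pi\to X_\eta$ is open. By (F3), for generic $x\in X_\eta$ and all $m$, the tuples $\mathbf a$ for which $(x,\mathbf a)$ has $\omega$-limit set $R^{m+1}_\pi$ are dense in $(\pi^{-1}\pi x)^m$. So Lemma \ref{lem-myc} applies to $\theta x$ and $K=\theta(\pi^{-1}\pi x)$ with $\ep=d/3$, and gives a good companion. By (F1), $E_X$ is non-meagre.

\medskip
\noindent{\em The PI case.} Use the notation of Lemma \ref{lem-red}, and put $Y_z=\sigma^{-1}(z)$. For $x\in X'$ let
$$S(x)=\{y\in Jx:\ \pi y=\pi x\text{ and }(x,y)\text{ is recurrent}\}.$$
This is a proximal set containing $x$. By Lemma \ref{lem-red} and (F3), for generic $x$ it meets a generic member of $Y_{\pi x}$.

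Let $\rho_\infty(a,b)=\sup_{n\ge0}\rho(T^na,T^nb)$. Suppose $\theta S(x)$ is not $\rho_\infty$-separable. Then for some $k$ it has an uncountable subset $\Sigma$ whose points are more than $2/k$ apart in $\rho_\infty$. Let $K$ be the set of $\rho$-condensation points of $\Sigma$. Every opene subset of $K$ contains arbitrarily $\rho$-close pairs of distinct points of $\Sigma$, so $K$ is $2/k$-unstable. Lemma \ref{lem-myc} then gives a good $1/k$-companion of $\theta x$. It is therefore enough to show that $\theta S(x)$ is not $\rho_\infty$-separable for generic $x$. Assume the contrary.

For $a\in X'$ and $A\in Y$ put
$$\delta(a,A)=\sup_{n\ge0}\dist(T^n\theta a,T^n\theta A).$$
This function is lower semicontinuous and does not increase under $T$. Fix $r>0$. Say that a tuple $\mathbf a=(a_1,\dots,a_m)$ in $\pi^{-1}(z)$ {\em guards} an open set $\mathcal U\subseteq Y$ if $\min_i\delta(a_i,A)\le r$ for all $A\in\mathcal U\cap Y_z$. In that case $T\mathbf a$ guards $T\mathcal U$. Let $Z_\sigma$ be the set of continuity points of $z\mapsto Y_z$. By semicontinuity,
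\begin{equation}\label{eq-guard}
\text{a limit of $m$-tuples guarding $\mathcal U$ guards $\mathcal U$, if it lies over $Z_\sigma$.}
\end{equation}

By our assumption, for a non-meagre set of $z$, countably many of the closed sets $\{A\in Y_z:\delta(a,A)\le r\}$, $a\in\pi^{-1}(z)$, cover a residual subset of $Y_z$. One of them has interior in $Y_z$. Using a countable base of $Y$, we find an open $\mathcal U\subseteq Y$ and an opene $V\subseteq Z$ such that, for a dense set of $z\in V$, the set $\mathcal U$ meets $Y_z$ and is guarded by a single point over $z$. By \eqref{eq-guard}, over each $z\in Z_\sigma$ there is a point guarding the opene set $\mathcal U\cap\sigma^{-1}V$ (vacuously if $z\notin V$). Finitely many forward images of this set cover $Y$. Hence some finite tuple guards $Y$.

Let $D$ be a minimal subset of the $\omega$-limit set of that tuple, and let $\tau:D\to Z$ be the natural map. By Lemma \ref{lem-vdw}, $\Lambda(\tau,\sigma)$ has a transitive point $(\mathbf d,A)$. By \eqref{eq-guard}, $\delta(d_i,A)\le r$ for some $i$. Hence $\delta(d_i',A')\le r$ for all $(\mathbf d',A')\in\Lambda(\tau,\sigma)$. The $i$-th projection maps $D$ onto $X'$. So for generic $z$ we have $\delta(a,A)\le r$ for all $a\in\pi^{-1}(z)$ and $A\in Y_z$.

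Taking $r=1,1/2,1/3,\dots$, we get $\theta a\in\theta A$ for generic $(a,A)\in\Lambda(\pi,\sigma)$. But a generic $(a,A)$ satisfies $a\notin A$ and $\theta^{-1}(\theta a)=\{a\}$. This contradiction ends the proof.
\end{proof}

\subsection{The complexity of Li-Yorke sensitivity}\
\medskip

Call two points {\em partners} if they are proximal and $\limsup_{n\to+\infty}\rho(T^nx,T^ny)>0$. A subshift is LYS exactly when each of its points is a limit of its partners. This is a $\boldsymbol\Pi^1_2$ condition on the subshift, and minimality is a Borel condition. So only the first assertion of Theorem \ref{thm-complete} needs proof.

\begin{proof}[Proof of Theorem \ref{thm-complete}]
Let $Y$ be a Sturmian subshift. Let $W$ and $W'$ be strictly ergodic subshifts which are models of the Bernoulli $2$-shift and of Chacon's transformation \cite{Kr}. As measure-preserving systems, $W$ is disjoint from $W'$, and $Y$ is disjoint from $W\times W'$ \cite{Fu}. So $X=Y\times W\times W'$ has a unique invariant measure. This measure has full support, and hence $X$ is minimal.

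Fix $w_0\in W$ and $w_0'\in W'$. Both $W$ and $W'$ are weakly mixing, so by \cite{AK} the system $W'$ is LYS and $P[w_0]$ is a dense $G_\delta$ subset of $W$. The complement of $P[w_0]$ is dense too, as it contains $\Orb(w_0)\setminus\{w_0\}$. By Mycielski's theorem there is a Cantor set $E\subseteq Y$ of distal points which meets each orbit at most once.

Choose non-empty clopen sets $U_k\subseteq W\setminus\{w_0\}$ converging to $\{w_0\}$, and clopen neighbourhoods $U_k'$ shrinking to $w_0'$. The set $P[w_0]\cap U_k$ is not $F_\sigma$. By Hurewicz's theorem \cite[21.18]{Ke} there are a Cantor set $K_k\subseteq U_k$ and a homeomorphism $h_k:\N^\N\to K_k\cap P[w_0]$.

\medskip
\noindent{\em The systems $X_q$.} Since $Q$ is $\boldsymbol\Pi^1_2$, there is a closed set $F\subseteq\{0,1\}^\N\times E\times\N^\N$ such that
$$q\in Q\iff\forall\alpha\in E\ \exists\beta\ (q,\alpha,\beta)\in F.$$
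Let $F_k$ be the closure of $\{(q,\alpha,h_k(\beta)):(q,\alpha,\beta)\in F\}$ in $\{0,1\}^\N\times E\times K_k$. As $F$ is closed,
\begin{equation}\label{eq-code}
(q,\alpha,h_k(\beta))\in F_k\iff(q,\alpha,\beta)\in F.
\end{equation}
Define a closed subset of $\{0,1\}^\N\times X$ by
$$\mathbf D=\big(\{0,1\}^\N\times E\times\{w_0\}\times\{w_0'\}\big)\cup\bigcup_k(F_k\times U_k').$$

We use maximum metrics on products. Choose pairwise disjoint clopen sets $L_j\subseteq Y\setminus E$ within Hausdorff distance $1/j$ of $E$. Choose clopen sets $N_j$ lying between the closed $1/j$-neighbourhood and the open $2/j$-neighbourhood of $\mathbf D$. Let $\mathbf g$ be the indicator function of
$$\bigcup_{j\text{ even}}\{(q,y,w,w')\in N_j:\ y\in L_j\}.$$
Then $\mathbf g$ is continuous off $\mathbf D$ and vanishes when $y\in E$. Moving the $Y$-coordinate of a point of $\mathbf D$ to a nearest point of $L_j$ gives the value $1$ for even $j$ and $0$ for odd $j$.

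Apply Lemma \ref{lem-graph} to the sections $D_q$ and $g_q$ of $\mathbf D$ and $\mathbf g$, and call the result $X_q$. Here $\Phi=\{0,1\}$ on $D_q$, so the set $\{(q,p):p\in X_q\}$ is closed. Moreover, if $x\notin\Orb(E\times W\times W')$, the point of $X_q$ over $x$ depends continuously on $q$, and its orbit is dense in $X_q$. These two facts show that $q\mapsto X_q$ is continuous.

\medskip
\noindent{\em The partners of a point.} Let $p=(x,\xi)\in X_q$ with $x=(y,w,w')$. Take partners $w_i'\to w'$ of $w'$, and put $x_i=(y,w,w_i')$. By (F2), every lift of $x_i$ is a partner of $p$. If $x\notin\Orb(D_q)$, these lifts tend to $p$.

Otherwise we may assume $x\in D_q$. By Lemma \ref{lem-graph}, suitable lifts tend to $p$ as soon as $\xi(0)\in\Phi(x_i)$ for large $i$. This holds if $\xi(0)=0$, because $y\in E$. It also holds if $(q,x)\in F_k\times U_k'$ for some $k$, because then $x_i\in D_q$ for large $i$.

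There remain the points $p_\alpha$ over $(\alpha,w_0,w_0')$ with $\xi(0)=1$, where $\alpha\in E$. Let $p\ne p_\alpha$ be proximal to $p_\alpha$ and have $\xi(0)=1$. Its $Y$-coordinate is $\alpha$, since $\alpha$ is distal. So $p$ lies over $D_q$, and hence over some $(\alpha,w,w')$ with $(q,\alpha,w)\in F_k$ and $w\in K_k\cap P[w_0]$. By \eqref{eq-code}, $(q,\alpha,\beta)\in F$ for some $\beta$. Thus if there is no such $\beta$, then $p_\alpha$ is isolated in $P[p_\alpha]$.

Conversely, let $(q,\alpha,\beta)\in F$, and put $w_k=h_k(\beta)$. If $w_k$ is a partner of $w_0$, let $w_k'=w_0'$. If not, $w_k$ is asymptotic to $w_0$, and we let $w_k'\in U_k'$ be a partner of $w_0'$. The points over $(\alpha,w_k,w_k')$ with $\xi(0)=1$ are then partners of $p_\alpha$ and tend to it.

Therefore $X_q$ is LYS if and only if $q\in Q$.
\end{proof}

\section{A question}

The extension built in the Main Theorem contains arcs, even when $X$ is zero-dimensional. Our method does not settle the following.

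\begin{ques}
If $X$ is a minimal subshift without distal points, can the extension $\widetilde X$ in part (3) of the Main Theorem be chosen to be a subshift?
\end{ques}

\end{document}
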